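\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\R{\mathbf{R}}
\newcommand\ca{\mathcal}
\newcommand\inv{^{-1}}
\newcommand\prin{_{\mathrm{prin}}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\id{\mathrm{id}}
\renewcommand\subset{\subseteq}

\begin{document}

\title[The de Rham theorem for symplectic quotients]{A short proof of
the de Rham theorem for symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Sjamaar's theorem that the differential forms
on a singular symplectic quotient compute its real cohomology ring.
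In a chart obtained from a Liouville vector field, the Poincar\'e
lemma for the quotient follows from the classical homotopy formula on
a ball.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Hamiltonian manifold for a compact Lie group $G$, let $Z$
be the zero fibre of the moment map, and let $X=Z/G$ be the symplectic
quotient.  Following Koszul's treatment of orbit spaces \cite{koszul},
Sjamaar introduced a complex $\Omega(X)$ of differential forms on the
singular space $X$ and proved that its cohomology ring is $H(X,\R)$
\cite[Theorem 5.5]{sjamaar}.

The substance of this theorem is a Poincar\'e lemma.  In
\cite{sjamaar} it is proved with invariant forms and equivariant maps.
The Marle-Guillemin-Sternberg normal form reduces the problem to an
induced space.  A comparison theorem for symplectic induction, which
rests on an extension operator for forms on homogeneous bundles,
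reduces it to a vector space.  That case is settled by a theory of
allowable homotopies, which uses Whitney's condition (a) to restrict
forms to the lower strata.

This note dispenses with these steps by giving up equivariance.
Whether a form belongs to $\Omega(X)$ can be tested near one point of
each orbit.  So we may work on a small ball in $M$ and contract it to
its centre, as long as the contraction preserves the strata and sends
orbits in $Z$ into orbits.  We get such a contraction by adding to a
Liouville vector field two terms that are invisible on $X$.  The usual
homotopy operator of the ball then descends to $X$.  The concluding
sheaf argument is the standard one, as in \cite{sjamaar}.  The results
on integration in \cite[\S~7]{sjamaar} are a separate matter and are
not revisited here.

Several ingredients have precedents.  The conical structure of $Z$
goes back to Arms, Marsden and Moncrief \cite{amm}, and Zimhony
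\cite[\S~7]{zimhony} derives from the normal form charts in which the
strata are cones.  Farsi, Pflaum and Seaton \cite[Theorem 5.9]{fps}
prove a de Rham theorem for stratified groupoids by working near a
point of an orbit, taking the existence of slices and local
contractions as hypotheses.  The method of producing a Liouville field
with a homotopy operator and then linearizing comes from Meinrenken
\cite{meinrenken}, who builds on \cite{blm} and treats isotropic
submanifolds by means of weights.  Our contribution is the correction
\eqref{equation;W}, which makes weights and slice models unnecessary,
and the resulting route to Sjamaar's theorem.

\section{Review}\label{section;review}

Let $\omega$ be the symplectic form and $\Phi\colon M\to\g^*$ the
equivariant moment map, so that $d\Phi^\xi=i(\xi_M)\omega$ for
$\xi\in\g$, and $Z=\Phi\inv(0)$.  The space $X$ is paracompact
Hausdorff and the orbit map $\pi\colon Z\to X$ is open.  The
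\emph{strata} $X_a$ of $X$ are the connected components of the sets of
orbits of a given type.  Put $Z_a=\pi\inv(X_a)$.

From \cite{sjamaar-lerman} we take only the facts needed to state the
theorem.  Each $Z_a$ is a submanifold of $M$, each $X_a$ is a manifold,
and $\pi\colon Z_a\to X_a$ is a submersion.  Each component of $X$
contains an open dense stratum.  We write $X\prin$ for the union of
these strata, $Z\prin$ for its preimage, and $U\prin=U\cap X\prin$ for
open $U\subset X$.

A smooth homotopy $F\colon N\times[0,1]\to N$ of a manifold $N$ has a
homotopy operator
$\kappa_F\beta=\int_0^1i(\partial/\partial t)F^*\beta\,dt$, which
satisfies
\begin{equation}\label{equation;homotopy}
F_1^*\beta-F_0^*\beta=d\kappa_F\beta+\kappa_Fd\beta.
\end{equation}

\section{Forms on a symplectic quotient}\label{section;forms}

Let $U\subset X$ be open, let $\alpha$ be a form on the manifold
$U\prin$, and let $O\subset M$ be an open set with
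$\pi(Z\cap O)\subset U$.  A form $\beta$ on $O$ \emph{induces}
$\alpha$ if its pullback to $Z\prin\cap O$ is $\pi^*\alpha$.  Neither
$O$ nor $\beta$ is required to be invariant.  Let $\Omega(U)$ consist
of those $\alpha$ for which every point of $\pi\inv(U)$ has a
neighbourhood in $M$ carrying a form that induces $\alpha$.

\begin{lemma}\label{lemma;local}
Let $O$ be any open subset of $M$ and let $U=\pi(Z\cap O)$.  A form
$\alpha$ on $U\prin$ belongs to $\Omega(U)$ if and only if it is
induced by a form on $O$.
\end{lemma}

\begin{proof}
If $\beta\in\Omega(O)$ induces $\alpha$, then so does
$g^*\beta\in\Omega(g\inv O)$ for each $g\in G$, because
$\pi\circ g=\pi$.  The sets $g\inv O$ cover $\pi\inv(U)$, so
$\alpha\in\Omega(U)$.  Conversely, if $\alpha\in\Omega(U)$, patch the
local forms inducing $\alpha$ and the zero form on $O\setminus Z$ with
a partition of unity on $O$.
\end{proof}

In particular $\Omega(X)$ consists of the forms on $X\prin$ that are
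induced by forms on $M$.  This is the definition of $\Omega(X)$ given
in \cite[\S~3]{sjamaar}.

\section{Conical charts}\label{section;charts}

Consider a chart that identifies an open neighbourhood $B$ of a point
$z\in Z$ in $M$ with a Euclidean ball centred at $z=0$.  We call it
\emph{conical} if for all $p\in Z\cap B$ and $0<t\le1$
\begin{enumerate}
\item\label{item;stratum}
the point $tp$ lies in the same stratum $Z_a$ as $p$;
\item\label{item;orbit}
the point $\pi(tp)$ depends only on $\pi(p)$ and $t$.
\end{enumerate}
Smaller concentric balls are then conical as well.

\begin{proposition}\label{proposition;chart}
There is a conical chart at every $z\in Z$.
\end{proposition}

\begin{proof}
Let $T=T_z(Gz)$.  The moment map equation gives
$\ker d\Phi_z=T^\omega$, and $T\subset T^\omega$ because $\Phi$
vanishes on $Gz$.

\emph{A Liouville field.}  Identify an invariant tubular neighbourhood
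$O$ of $Gz$ equivariantly with the normal bundle, and let
$r_t\colon O\to O$ be fibrewise multiplication by $t$.  Define an
invariant vector field $Y$ on $O$ by $i(Y)\omega=2\kappa_r\omega$.  As
$r$ is equivariant, $\kappa_r$ anticommutes with $i(\xi_M)$.  Since
$\Phi\circ r_0=0$, formula \eqref{equation;homotopy} gives
$$
Y\Phi^\xi=\omega(\xi_M,Y)=-2i(\xi_M)\kappa_r\omega
=2\kappa_rd\Phi^\xi=2\Phi^\xi.
$$
So the local flow of $Y$ preserves $Z$.  Being equivariant, it also
preserves stabilizers.  Hence $Y$ is tangent to each $Z_a$ and
descends to a vector field $Y_a$ on the open subset $\pi(Z_a\cap O)$
of $X_a$.

Take bundle coordinates $u=(u',u'')$ centred at $z$, so that
$r_t(u)=(u',tu'')$ and $T=\{u''=0\}$.  The definition of $Y$ reads
$$
\omega_u(Y(u),v)
=2\int_0^1\omega_{(u',tu'')}\bigl((0,u''),(v',tv'')\bigr)\,dt.
$$
Thus $Y(0)=0$, and the derivative $A$ of $Y$ at $0$ satisfies
$$
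\omega_z(Au,v)=\omega_z\bigl((0,u''),(2v',v'')\bigr).
$$
The two vectors on the right are congruent to $u$ and $v$ modulo $T$,
so for $u$, $v\in T^\omega$ the right-hand side equals
$\omega_z(u,v)$.  Therefore $u-Au\in(T^\omega)^\omega=T$ for all
$u\in T^\omega=\ker d\Phi_z$.

\emph{The correction.}  By the last statement there is a linear map
$\eta\colon T_zM\to\g$ such that $u\mapsto u-Au-\eta(u)_M(z)$ vanishes
on $\ker d\Phi_z$.  This map is then of the form $C\circ d\Phi_z$ with
$C\colon\g^*\to T_zM$ linear.  In our coordinates put
\begin{equation}\label{equation;W}
W(u)=Y(u)+\eta(u)_M(u)+C\Phi(u).
\end{equation}
On $Z$ the last term vanishes and the middle term is tangent to the
orbits.  So $W$, like $Y$, is tangent to each $Z_a$ and $\pi$-related
to $Y_a$.  Moreover $W(0)=0$ and the derivative of $W$ at $0$ is the
identity.  By Lemma \ref{lemma;euler} there are new coordinates on a
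ball $B$ centred at $z$ in which $W$ is the Euler field.  Its backward
trajectories are the rays $s\mapsto e^sp$, $s\le0$.

By tangency and uniqueness of trajectories, the set of times at which
such a ray lies in a given $Z_a$ is open in $(-\infty,0]$.  The same
holds for the open set $M\setminus Z$.  By connectedness the ray stays
in one of these sets, which proves \eqref{item;stratum}.  For
$p\in Z_a\cap B$ the curve $\pi(e^sp)$ is the trajectory of $Y_a$
through $\pi(p)$, which proves \eqref{item;orbit}.
\end{proof}

\begin{remark}
If one quotes the normal form \cite[\S~2]{sjamaar-lerman}, as is done
in \cite{sjamaar}, this proof and the appendix can be replaced by the
following lines.  The model at $z$ is $(G\times\m^*\times V)/H$, where
$H=G_z$, $\g=\h\oplus\m$ and $V$ is a symplectic $H$-module.  Its
moment map is $\Ad^*(g)(\mu+\Phi_V(v))$ with $\Phi_V\colon V\to\h^*$
homogeneous quadratic.  Use the coordinates
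$(\xi,\mu,v)\mapsto[\exp\xi,\mu,v]$ with $\xi\in\m$.  Then $Z$ is
given by $\mu=0$, $\Phi_V(v)=0$.  The stabilizer of $(\xi,0,v)$ is
conjugate to $H_v$, and two such points are $G$-equivalent exactly
when their $V$-components are $H$-equivalent.  Since $H$ acts
linearly, every small ball about the origin is conical.
\end{remark}

\section{The de Rham sheaf}\label{section;sheaf}

The condition defining $\Omega(U)$ is local and is preserved by $d$
and by wedge products, so $\Omega$ is a sheaf of differential graded
algebras on $X$.  This sheaf is fine.  For if $\{U_j\}$ is an open
cover of $X$, the invariant open sets
$\pi\inv(U_j)\cup(M\setminus Z)$ cover $M$, and an invariant
partition of unity subordinate to them induces a partition of unity in
$\Omega^0(X)$ subordinate to $\{U_j\}$.  The next section contains the
proof of the following lemma.

\begin{lemma}\label{lemma;poincare}
Every point of $X$ has a basis of contractible open neighbourhoods $U$
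for which the sequence
$0\to\R\to\Omega^0(U)\to\Omega^1(U)\to\cdots$ is exact.
\end{lemma}

We combine it with two textbook facts about a paracompact Hausdorff
space $X$.  If a sheaf $\ca A$ of differential graded algebras is a
fine resolution of the constant sheaf $\underline\R$, then the unit
$\underline\R\to\ca A$ determines a ring isomorphism between
$H(\ca A(X))$ and the \v Cech cohomology $H(X,\R)$, natural in the
pair $(X,\ca A)$ \cite[Chapter II, \S\S~4--6]{godement}.  If $X$ is
locally contractible, its \v Cech and singular cohomology rings are
naturally isomorphic \cite[Chapter III]{bredon}.  Taking
$\ca A=\Omega$ we obtain Sjamaar's theorem.

\begin{theorem}\label{theorem;derham}
Let $X$ be the symplectic quotient of a Hamiltonian $G$-manifold,
where $G$ is a compact Lie group.  There is a natural isomorphism of
graded rings $H(\Omega(X))\cong H(X,\R)$, where the right-hand side is
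either \v Cech or singular cohomology.
\end{theorem}

\section{The Poincar\'e lemma}\label{section;poincare}

\begin{proof}[Proof of Lemma \ref{lemma;poincare}]
Let $B$ be a conical chart at $z\in Z$ and put $U=\pi(Z\cap B)$.  As
$B$ shrinks, $U$ runs through a basis of open neighbourhoods of
$\pi(z)$.  The radial homotopy $F(p,t)=tp$ of $B$ descends to a map
$\bar F\colon U\times[0,1]\to U$, which is continuous because
$\pi\times\id$ is open.  So $U$ is contractible.

Put $P=Z\prin\cap B$.  Then $\pi\colon P\to U\prin$ is a surjective
submersion and $F$ maps $P\times(0,1]$ into $P$.  Hence $\bar F$
restricts to a smooth map $U\prin\times(0,1]\to U\prin$.

Let $\alpha\in\Omega^k(U)$ be closed.  By Lemma \ref{lemma;local} it
is induced by some $\beta\in\Omega^k(B)$.  On $P\times(0,1]$ we have
$F^*\beta=(\pi\times\id)^*\bar F^*\alpha$.  Omitting the endpoint
$t=0$ does not change the integral defining $\kappa_F\beta$, so for
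$k\ge1$, $p\in P$ and $v_j\in T_pP$
\begin{equation}\label{equation;descent}
(\kappa_F\beta)_p(v_1,\dots,v_{k-1})
=\int_0^1(\bar F^*\alpha)_{(\pi(p),t)}
(\partial/\partial t,\pi_*v_1,\dots,\pi_*v_{k-1})\,dt.
\end{equation}
The right-hand side depends only on $\pi(p)$ and the $\pi_*v_j$.  Thus
$\kappa_F\beta\in\Omega^{k-1}(B)$ induces a form $\gamma$ on $U\prin$,
which is smooth because $\pi\colon P\to U\prin$ has smooth local
sections.  By Lemma \ref{lemma;local}, $\gamma\in\Omega^{k-1}(U)$.

For every $k\ge0$ the form $d\beta$ induces $d\alpha=0$, so
\eqref{equation;descent} applied to $d\beta$ shows that
$\kappa_Fd\beta$ pulls back to $0$ on $P$.  Now pull back
\eqref{equation;homotopy} to $P$, noting that $F_1$ is the identity,
$F_0$ is constant and $\pi^*$ is injective.  The result is
$\alpha=d\gamma$ if $k\ge1$, and $\alpha=\beta(z)$ if $k=0$.  Finally,
$\R\to\Omega^0(U)$ is injective because $U\prin$ is nonempty.
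\end{proof}

\section{Addendum}\label{section;addendum}

The proof also covers the two extensions in \cite[\S~8]{sjamaar}.
Compactness of $G$ entered only through the facts in Section
\ref{section;review} and the existence of invariant tubular
neighbourhoods and partitions of unity.  These are available for
proper actions \cite{bates-lerman,palais}, so Theorem
\ref{theorem;derham} holds for proper actions.  The complex does not
change if the inducing forms on $M$ are required to be invariant.
Indeed, one can replace $\beta$ by $\int_Gg^*(c\beta)\,dg$, where $dg$
is a right Haar measure and $c$ is a cutoff function with
$\int_Gg^*c\,dg=1$.

Next let $\ca O$ be a locally closed coadjoint orbit and let
$Z_{\ca O}=\Phi\inv(\ca O)$.  As in \cite{sjamaar}, replace $M$ by the
preimage of an invariant open subset of $\g^*$ in which $\ca O$ is
closed.  Then Section \ref{section;forms} applies verbatim to
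$Z_{\ca O}/G$.  The zero fibre of the moment map
$(m,\mu)\mapsto\Phi(m)-\mu$ on $M\times\ca O^-$ is the graph of $\Phi$
over $Z_{\ca O}$.  The projection to $M$ maps it equivariantly and
homeomorphically onto $Z_{\ca O}$.  The inverse extends locally to the
smooth map $m\mapsto(m,\rho(\Phi(m)))$, where $\rho$ is a local smooth
retraction of $\g^*$ onto $\ca O$.  Pulling back by these maps
identifies the de Rham sheaves of the two quotients, so the theorem
for $Z_{\ca O}/G$ follows from the theorem at level zero.

\appendix

\section{Vector fields with identity linear part}

The following lemma is an elementary case of Sternberg's linearization
theorem \cite{sternberg}.  For completeness we include a version of
the proof in \cite{blm} and \cite[Lemma 2.1]{meinrenken}.

\begin{lemma}\label{lemma;euler}
Let $W(u)=u+R(u)$ be a smooth vector field near $0\in\R^n$, where
$R(0)=0$ and $dR_0=0$.  There is a local diffeomorphism fixing $0$
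that carries the Euler field $u\mapsto u$ to $W$.
\end{lemma}

\begin{proof}
By Taylor's formula the time-dependent vector field
$R_t(u)=t^{-2}R(tu)$ extends smoothly to $t=0$.  It vanishes at $u=0$,
so its flow $\psi_t$, with $\psi_0=\id$, is defined for $0\le t\le1$
on a ball about $0$.  For $0<s\le1$ we have $R_t(su)=s^2R_{st}(u)$, so
$t\mapsto\psi_t(su)$ and $t\mapsto s\psi_{st}(u)$ are both
trajectories starting at $su$.  Hence $\psi_1(su)=s\psi_s(u)$.
Differentiating at $s=1$ gives
$(d\psi_1)_u(u)=\psi_1(u)+R(\psi_1(u))=W(\psi_1(u))$, so $\psi_1$ is
the required map.
\end{proof}

\end{document}
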